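# Data processing characterises Jordan state spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen showed that convexity of the entropy gain singles out the von Neumann entropy among trace functions of matrices. We show that the same principle determines the state space. A finite-dimensional compact convex set carries a nonzero continuous entropy that vanishes on pure states and satisfies data processing if and only if it is the state space of a Euclidean Jordan algebra. Two-outcome measure-and-prepare channels suffice, and no symmetry, spectrality or differentiability is assumed. The condition on pure states cannot be dropped. The proof includes a geometric theorem: a self-dual cone with orthonormal spectral decompositions over a common unit is a symmetric cone.

## 1. The problem and the results

Let $K$ be a compact convex set of finite dimension at least $1$. Its extreme points are the *pure states*. An *effect* is an affine map $e:K\to[0,1]$. A *binary channel* is a map
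$$\Phi(x)=e(x)a+(1-e(x))b,\qquad a,b\in K,\quad e\text{ an effect}.$$
We call $K$ a *Jordan state space* if it is affinely isomorphic to the set of positive trace-one elements of a Euclidean Jordan algebra. These algebras are the direct sums of spin factors, Hermitian matrix algebras over $\mathbb R,\mathbb C,\mathbb H$, and the Albert algebra [6].

**Definition.** An *entropy* on $K$ is a continuous function $S:K\to\mathbb R$, not identically zero, such that

- **(E1)** $S$ vanishes on pure states;
- **(E2)** the entropy gain $S\circ\Phi-S$ is convex for every binary channel $\Phi$.

Constant channels show that $F=-S$ is convex. When $F$ is differentiable in the interior, its Bregman divergence is $D_F(x,y)=F(x)-F(y)-dF(y)(x-y)$. Condition (E2) is then the data-processing inequality $D_F(\Phi x,\Phi y)\le D_F(x,y)$ for binary channels. By continuity, it suffices to impose it at interior points. The divergence is *monotone* if the inequality holds for all affine $\Phi:K\to K$.

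### Previous results

Harremoës proposed that a well-behaved Bregman divergence should force Jordan structure [9]. He stated that a body of rank two with a monotone Bregman divergence is a ball [10], and noted that representation theorems in higher rank were not available [11]. Hansen [8] characterised the von Neumann entropy by convexity of the entropy gain, taking complex matrices and the form $-\operatorname{tr}f(\rho)$ as given.

The strongest entropic result I know is due to Arai, Ono and Umekawa [2]. They study a particular measurement entropy and assume that it attains its capacity bound. A second-order Taylor expansion at the maximum gives self-duality and orthonormal spectral decompositions [2, Theorem 4]. Assuming a third-order expansion, they obtain a Jordan algebra [2, Theorem 5].

Geometric routes to Jordan algebras use further hypotheses, such as the pure state properties [1], strong symmetry [3, 4], or homogeneity [5, 6]. Niestegge [14] obtained spectral self-dual models without these hypotheses and proposed them as a possible extension of quantum theory.

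### New results

**Theorem A.** *$K$ carries an entropy if and only if it is a Jordan state space. If $K$ is not an ellipsoid, every entropy on $K$ is a positive multiple of $-\operatorname{tr}(x\log x)$.*

**Theorem B.** *Let $V$ be a finite-dimensional real inner product space, let $u\in V$, and let $P$ be a set of unit vectors with $\langle u,p\rangle=1$ and $\langle p,q\rangle\ge0$ for all $p,q\in P$. Call an orthonormal family in $P$ with sum $u$ a* frame. *Suppose every vector lies in the span of a frame. Then $V$ is a Euclidean Jordan algebra with unit $u$, trace $\langle u,\cdot\rangle$, and set of primitive idempotents $P$.*

**Proposition C.** *On every body of constant width, $|x-y|^2$ is a monotone Bregman divergence. Hence a monotone Bregman divergence alone does not force Jordan structure.*

Thus the representation problem has a negative answer without a normalisation, and a positive answer in every rank once pure states have zero entropy. Theorem B also shows that the third-order assumption in [2] follows from the second-order one, and that Niestegge's finite-dimensional models with symmetric transition probabilities are all Jordan algebras.

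### Method

We use Hansen's idea: convexity of the entropy gain forces smoothness and gives Hessian inequalities, and opposite inequalities force an identity. Here measurements bound the Hessian from below and preparations bound it from above. The bounds meet along perfectly distinguishable pairs, which produces the inner product.

The proof of Theorem B adapts arguments from isoparametric geometry [13, 15] to Lipschitz regularity. It uses compressions in the spirit of [1]. Reading the Jordan product from a cubic form is classical and is also used in [2].

## 2. From an entropy to spectral decompositions

Let $S$ be an entropy and put $F=-S$. Then $F$ is convex and $F\le0$. Realise $K$ as the base $\{\tau=1\}$ of a closed generating cone $C$ in a vector space $V$, where $\tau$ is linear. Affine functions on $K$ extend linearly to $V$. Write $P$ for the set of pure states, $K^\circ$ for the relative interior of $K$, and $C^\circ$ for the interior of $C$.

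A triple $(a,b,e)$ is *antipodal* if $a,b\in K$ and $e$ is an effect with $e(a)=1$ and $e(b)=0$.

**Lemma 1.** *There is a continuous convex $f$ on $[0,1]$, with $f(0)=f(1)=0$ and $f(t)=f(1-t)$, such that:*

1. *$F-f\circ e$ is convex for every effect $e$.*
2. *$t\mapsto f(t)-F(ta+(1-t)b)$ is convex for all $a,b\in K$.*
3. *If $(a,b,e)$ is antipodal, then $F(ta+(1-t)b)=f(t)+tF(a)+(1-t)F(b)$.*

*Proof.* Fix an antipodal triple $(a_0,b_0,e_0)$ with $a_0,b_0$ pure, and put $f(t)=F(ta_0+(1-t)b_0)$. Part 1 is (E2) for the channel built from $e,a_0,b_0$. Part 2 is (E2) for the channel built from $e_0,a,b$, restricted to the segment $[b_0,a_0]$.

For an antipodal triple, parts 1 and 2 make $F(ta+(1-t)b)-f(t)$ both convex and concave. This gives part 3. Applying part 3 to $(b_0,a_0,1-e_0)$ gives the symmetry. ∎

**Lemma 2.** *The function $f$ is $C^2$ on $(0,1)$, with $w:=f''>0$. The function $F$ is differentiable on $K^\circ$.*

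*Proof.* By Lemma 1(2), $f(t)-f(\alpha t+\beta)$ is convex whenever $t\mapsto\alpha t+\beta$ maps $[0,1]$ into itself. Hence
$$t f'_-(t)=\lim_{\alpha\uparrow1}\frac{f(t)-f(\alpha t)}{1-\alpha}$$
is convex on $(0,1)$, and so continuous. Thus $f$ is $C^1$ and $tf'(t)$ is convex. By symmetry, $(1-t)f'(t)$ is concave. The one-sided derivatives of $f'$ therefore exist and satisfy both $f''_-\le f''_+$ and $f''_-\ge f''_+$. So the convex function $tf'$ is differentiable, hence $C^1$.

We now have $\alpha^2w(\alpha t+\beta)\le w(t)$. If $w$ vanished at one point, it would vanish everywhere. Then $f=0$, and Lemma 1(2) would make $F$ affine, hence zero. So $w>0$.

Along any chord, $F$ and $f-F$ are convex and their sum is differentiable. Thus $F$ is differentiable along every line through a point of $K^\circ$. For a convex function this implies differentiability. ∎

For $y\in K^\circ$, let $L_y(x)=F(y)+dF(y)(x-y)$ be the tangent affine function on $K$. Put
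$$k(t)=f(t)+(1-t)f'(t).$$
The tangent to $f$ at $t$ takes the value $k(t)$ at $1$ and $k(1-t)$ at $0$. Therefore
$$f(t)=tk(t)+(1-t)k(1-t).\tag{1}$$
Also $k'=(1-t)w>0$ and $k(0+)=f'(0+)$. Finally $k(1-)=0$, because $0\le(1-t)f'(t)\le-f(t)$ for $t\ge\frac12$.

**Lemma 3.** *Let $y\in K^\circ$ and $p\in P$.*

- *(a) If $y-tp\in C$ with $0<t<1$, then $L_y(p)\ge k(t)$.*
- *(b) If $e$ is a nonconstant effect with $e(p)=1$, then $L_y(p)\le k(e(y))$.*
- *(c) If $(a,b,e)$ is antipodal and $y_t=ta+(1-t)b\in K^\circ$ for $0<t<1$, then $L_{y_t}-k(t)e-k(1-t)(\tau-e)$ is independent of $t$.*

*Proof.* (a) Write $y=tp+(1-t)b$. The convex function $s\mapsto f(s)-F(sp+(1-s)b)$ vanishes at $1$. Its tangent at $t$ takes the value $k(t)-L_y(p)$ there.

(b) The convex function $F-f\circ e$ vanishes at $p$. Its tangent at $y$ takes the value $L_y(p)-k(e(y))$ there.

(c) The expression is the tangent of $F-f\circ e$ at $y_t$. This convex function is affine on the segment, so its tangent at one point of the segment supports it at all the others. Differentiability makes these tangents equal. ∎

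For $y\in K$ define
$$m(y)=\min\{e(y): e\text{ an effect with }\max\nolimits_Ke=1\}.$$
This function is continuous and vanishes exactly on the relative boundary of $K$. It is at most $\frac12$, since both $e$ and $1-e$ compete when $e$ has range $[0,1]$. By duality, $y-m(y)x\in C$ for all $x\in K$.

Let $y\in K^\circ$. Take a minimising effect $e$ and a pure state $a$ with $e(a)=1$. Then, for some $b\in K$,
$$y=m(y)a+(1-m(y))b,\qquad (a,b,e)\text{ antipodal}\tag{2}$$
(compare [10, Theorem 1]). Lemma 3(a) for all pure states and Lemma 3(b) for $a$ give
$$\min_K L_y=k(m(y)).\tag{3}$$

The function $F$ has no minimiser on the boundary. Indeed, (3) gives $F>k(0+)=f'(0+)$ on $K$. Any boundary point $b$ belongs to an antipodal triple $(a,b,e)$ with $a$ pure. By Lemma 1(3), the derivative of $F$ at $b$ towards $a$ is $f'(0+)-F(b)<0$.

Fix a minimiser $c\in K^\circ$, and put
$$r=1/m(c)\ge2,\qquad u=rc,\qquad b_p=\frac{u-p}{r-1}\in K\quad(p\in P).$$
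The function $L_c$ is constant on $K$, and equals $k(1/r)$ by (3). If $b_p$ were interior, then $c-tp\in C$ for some $t>1/r$, contradicting Lemma 3(a). So there is an effect $e_p$ with maximum $1$ and $e_p(b_p)=0$. Since $1/r\le e_p(c)=e_p(p)/r$, the triple $(p,b_p,e_p)$ is antipodal.

**Lemma 4.** *There is an inner product on $V$ such that $\tau=\langle u,\cdot\rangle$ and $e_p=\langle p,\cdot\rangle$, for every $p\in P$ and every choice of $e_p$.*

*Proof.* By Alexandrov's theorem, $F$ has second-order expansions at some points $y_j\to c$. Let $H_j$ be the Hessians, viewed as bilinear forms on $\ker\tau$. Lemma 1(1) gives $H_j(h,h)\ge w(e(y_j))e(h)^2$ for nonconstant effects $e$.

Write $y_j=(1-s_j)c+s_jz_j$ with $z_j\in K$, $s_j\ge0$ and $s_j\to0$. Suppose $c=ta+(1-t)b$ with $0<t<1$. Apply Lemma 1(2) to the endpoints $(1-s_j)a+s_jz_j$ and $(1-s_j)b+s_jz_j$. This gives $(1-s_j)^2H_j(a-b,a-b)\le w(t)$.

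Hence the $H_j$ are bounded, and a limit point $H$ satisfies
$$H(h,h)\ge w(e(c))\,e(h)^2,\qquad H(a-b,a-b)\le w(t).$$
In particular, $H$ is positive definite. The form $H-w(1/r)\,e_p\otimes e_p$ is positive semidefinite, and it is nonpositive at $p-b_p$. So $p-b_p=\frac r{r-1}(p-c)$ lies in its kernel:
$$\tfrac r{r-1}H(p-c,h)=w(1/r)\,e_p(h)\qquad(h\in\ker\tau).$$
The required inner product is
$$\langle x,y\rangle=\frac{\tau(x)\tau(y)}r+\frac{r\,H(x-\tau(x)c,\;y-\tau(y)c)}{(r-1)\,w(1/r)}.\qquad∎$$

Thus, for $p,q\in P$,
$$|p|=\langle u,p\rangle=1,\qquad\langle p,q\rangle\ge0,\qquad u-p\in C.\tag{4}$$
In particular, $P=\{x\in K:|x|=1\}$ is compact.

**Lemma 5.** *If $r=2$, then $K$ is an ellipsoid. If $r>2$, then $k(t)=A\log t$ for some $A>0$.*

*Proof.* Let $r=2$. The reflection $x\mapsto2c-x$ sends $p$ to $b_p$, so it preserves $K$. Every supporting hyperplane contains a pure state, which is $b_p$ for some $p\in P$. By Lemma 4, that hyperplane is $\{\langle p,\cdot\rangle=0\}$. Within $\{\tau=1\}$, all these hyperplanes have the same distance from $c$. Hence $K$ is a ball.

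Let $r>2$. Fix $p\in P$. Decomposing $b_p$ into pure states gives some $q\in P$ orthogonal to $p$. For $\frac1{r-1}<s<1$ and $0<\sigma<1$, put
$$\gamma=\frac{1-s}{r-2}\in(0,s),\qquad b=\gamma(u-p)+(s-\gamma)q,\qquad y=(1-\sigma)p+\sigma b.$$
Then $b\in K$ and $(p,b,e_p)$ is antipodal. The state $y$ is interior, since it dominates a positive multiple of $u$. By Lemma 3(c), $L_y(q)-k(\sigma)$ is independent of $\sigma$.

On the other hand, $e_q(y)=\sigma s$, and
$$y-\sigma s\,q=\sigma\gamma(u-q)+(1-\sigma-\sigma\gamma)p$$
lies in $C$ when $\sigma<1/(1+\gamma)$. For these $\sigma$, Lemma 3(a) and (b) give $L_y(q)=k(\sigma s)$. So $k(\sigma s)-k(\sigma)$ is constant on this range.

Differentiating shows that $\kappa(\sigma)=\sigma k'(\sigma)$ satisfies $\kappa(s\sigma)=\kappa(\sigma)$ there. Given $0<\sigma'<\sigma<1$, take $s=(\sigma'/\sigma)^{1/j}$ with $j$ large and iterate. This gives $\kappa(\sigma')=\kappa(\sigma)$. Thus $\kappa$ is a positive constant, and $k(1-)=0$ finishes the proof. ∎

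For the rest of this section assume $r>2$, and rescale $S$ so that $A=1$. By (1),
$$f(t)=t\log t+(1-t)\log(1-t).$$

**Lemma 6.** *A vector $x$ lies in $C$ if and only if $\langle p,x\rangle\ge0$ for all $p\in P$. It lies in $C^\circ$ if and only if all these inequalities are strict.*

*Proof.* For $a\in P$ define
$$\chi_a(z)=\liminf_{\varepsilon\downarrow0}\frac{F((1-\varepsilon)a+\varepsilon z)}{f(\varepsilon)}\qquad(z\in K).$$
This function is concave, because $f(\varepsilon)<0$. Its values lie in $[0,1]$, by $F\le0$ and Lemma 1(2).

Let $(a,b,e)$ be antipodal, with its open segment in $K^\circ$. Lemma 1(1) gives
$$F((1-\varepsilon)a+\varepsilon z)\le f\bigl(\varepsilon(1-e(z))\bigr)+O(\varepsilon).$$
Since $f(\varepsilon)\sim\varepsilon\log\varepsilon$, we get $\chi_a\ge1-e$. Equality holds on the segment, by Lemma 1(3). A nonnegative concave function that vanishes at an interior point vanishes identically. Hence $e=1-\chi_a$. The same argument applies to $(a,b_a,e_a)$, so $e=e_a$.

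By (2), it follows that $m(y)=\min_{p\in P}\langle p,y\rangle$ on $K^\circ$, and by continuity on $K$. Thus every boundary point of $C$ is orthogonal to some pure state. If $\langle p,x\rangle\ge0$ for all $p$, the segment $[u,x)$ cannot meet the boundary of $C$, so $x\in C$. The remaining assertions follow from (4) and compactness of $P$. ∎

Call $p\in P$ an *eigenvector* of $y\in C^\circ$, with *eigenvalue* $t=\langle p,y\rangle$, if $y-tp\in C$.

**Lemma 7.** *Every minimiser of $\langle\cdot,y\rangle$ on $P$ is an eigenvector of $y$. Eigenvectors with different eigenvalues are orthogonal.*

*Proof.* If the minimum $t$ is attained at $p$, then $y-tp=(y-tu)+t(u-p)\in C$, by Lemma 6 and (4).

For $y\in C^\circ$ put $\Lambda_y=L_{y/\tau(y)}+(\log\tau(y))\tau$. By Lemma 3(a) and (b), $\Lambda_y(q)\le\log\langle q,y\rangle$ for $q\in P$, with equality for eigenvectors.

Let $p,q$ be eigenvectors with eigenvalues $t,t'$. The vector $y-tp$ is a positive multiple of a state $b$, and $(p,b,e_p)$ is antipodal. Lemma 3(c) gives
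$$\Lambda_{y+sp}=\Lambda_y+\log(1+s/t)\,e_p\qquad(s>-t).$$
Evaluating at $q$,
$$\log t'+\langle p,q\rangle\log(1+s/t)\le\log\bigl(t'+s\langle p,q\rangle\bigr).$$
Equality holds at $s=0$, so the derivatives agree there: $\langle p,q\rangle/t=\langle p,q\rangle/t'$. ∎

**Lemma 8.** *Every vector in $V$ lies in the span of a frame.*

*Proof.* We prove the following by downward induction on $j\le\dim V$:

> If $q_1,\dots,q_j\in P$ are orthonormal and $x\in C$ is orthogonal to them, then they extend to a frame whose span contains $x$.

The case $j=0$ proves the lemma, after adding a multiple of $u$ to the given vector.

Put $s=\sum q_i$, and let $P'$ be the set of pure states orthogonal to $s$.

Suppose $P'$ is empty. Then $0$ is the only element of $C$ orthogonal to $s$, so $x=0$. By Lemma 6, $s\in C^\circ$. Each $q_i$ is an eigenvector of $s$ with eigenvalue $1$. By Lemma 7, a minimiser of $\langle\cdot,s\rangle$ with value below $1$ would lie in $P'$. Hence $s-u\in C$. This vector is orthogonal to $s$, so $s=u$.

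Otherwise, let $a$ minimise $\langle\cdot,x\rangle$ on $P'$, with value $\mu\ge0$. We claim that $x'=x-\mu(u-s)$ lies in $C$. This is clear if $\mu=0$. If $\mu>0$, then $y=x+\mu s\in C^\circ$, and each $q_i$ is an eigenvector of $y$ with eigenvalue $\mu$. A minimiser of $\langle\cdot,y\rangle$ with value below $\mu$ would lie in $P'$, contradicting the choice of $\mu$. Thus $x'=y-\mu u\in C$.

The vector $x'$ is orthogonal to $q_1,\dots,q_j,a$. By induction, these extend to a frame whose span contains $x'$. That span also contains $x$. ∎

## 3. Proof of Theorem B

This section uses only the hypotheses of Theorem B. Put $n=\dim V$. Every frame has $r=|u|^2$ members. The case $r=1$ is trivial, so assume $r\ge2$. Let $C$ be the convex cone generated by $P$, and write $x\le y$ when $y-x\in C$.

### Step 1. Functional calculus

Expand $x=\sum\lambda_ip_i$ in a frame, with $\lambda_1\ge\dots\ge\lambda_r$. The following are equivalent: $x\in C$; $\langle x,p\rangle\ge0$ for all $p\in P$; all $\lambda_i\ge0$.

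If $x\in C$ and $|x|=\langle u,x\rangle=1$, then $\lambda=(1,0,\dots,0)$. Consequently $P$ is compact, and an element of $P$ lying in the span of a frame belongs to that frame. The set of ordered frames is also compact.

A *projection* is the sum of a subset of a frame. If $e$ is a sum of $j$ frame members, the numbers $\langle p_i,e\rangle$ lie in $[0,1]$ and sum to $j$. Hence
$$s_j(x):=\lambda_1+\dots+\lambda_j=\max_e\langle x,e\rangle,$$
where the maximum is over all such $e$. So the eigenvalues $\lambda_i(x)$ are well defined and continuous, and $s_j$ is convex.

For two frames the matrix $\langle p_i,q_j\rangle$ is doubly stochastic. Therefore
$$\Bigl|\sum_i\alpha_ip_i-\sum_j\beta_jq_j\Bigr|^2=\sum_{i,j}(\alpha_i-\beta_j)^2\langle p_i,q_j\rangle.$$
It follows that $\varphi(x)=\sum\varphi(\lambda_i)p_i$ is well defined, and is locally Lipschitz in $x$ when $\varphi$ is locally Lipschitz.

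Call $x$ *regular* if its eigenvalues are distinct. If $\lambda_j=\lambda_{j+1}$, then $s_j$ has two different subgradients at $x$. So the regular points form an open set of full measure. On this set the maps $x\mapsto p_i(x)$ are locally Lipschitz, by the functional calculus. Since $p_1+\dots+p_j$ is a continuous selection of subgradients of $s_j$, we have $\nabla\lambda_i=p_i$ there.

### Step 2. Compressions

For a projection $e$, let $C_e=\{x\in C:x\perp u-e\}$ and $V_e=\operatorname{span}C_e$. Let $U_e$ be the orthogonal projector onto $V_e$. We claim:
$$\text{every }x\in V_e\text{ equals }\sum_{i\in I}\lambda_ip_i\text{ for some frame with }\sum_{i\in I}p_i=e.\tag{5}$$

A vector has at most one expression as a difference of orthogonal elements of $C$. Indeed, two such expressions $a-b=a'-b'$ give $|a-a'|^2=-\langle a,b'\rangle-\langle a',b\rangle\le0$.

For $x\in C_e$, expand $x-(u-e)$ in a frame. Its positive and negative parts must be $x$ and $u-e$. Since $u-e$ has eigenvalues $0$ and $1$, this proves (5) on $C_e$. In particular, $x\le|x|e$ for $x\in C_e$. So any element of $V_e$ moves into $C_e$ on adding a multiple of $e$, and (5) follows in general.

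By (5), $U_ex=\sum_{i\in I}\langle x,p_i\rangle p_i$ for a suitable frame. Thus $U_eC\subset C$.

Let $e,e'$ be projections from one frame, and let $g$ be the sum of their common members. Then $U_ee'=g$. For $x\in C_{e'}$ we get $0\le U_ex\le|x|g$, so $U_ex\in C_g$. Since $V_g\subset V_e\cap V_{e'}$,
$$U_eU_{e'}=U_gU_eU_{e'}=U_g.\tag{6}$$

For $p\in P$ define
$$N_p=\mathbb Rp\oplus V_{u-p},\qquad T_p=N_p^\perp,\qquad d(p)=\dim T_p.$$
The orthogonal projector onto $T_p$ is $\Pi_p=I-U_p-U_{u-p}$. By (5), $N_p$ is the union of the spans of the frames containing $p$. Compactness shows that $\{(p,x):x\in N_p\}$ is closed. Hence $d$ is lower semicontinuous.

Fix a frame with span $E$. The $\Pi_{p_i}$ commute by (6), and they vanish on $E$. Suppose $h\in E^\perp$ is killed by all $\Pi_{p_i}$ with $i\ne j$. Then $h$ is fixed by $\prod_{i\ne j}U_{u-p_i}=U_{p_j}$, so $h=0$. Thus every joint eigenvector in $E^\perp$ is fixed by at least two of the $\Pi_{p_i}$. Taking traces,
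$$\sum_i d(p_i)\ge2(n-r).\tag{7}$$

### Step 3. Tangent directions to $P$

For $y\in N_p$ and $q\in P$,
$$|\langle y,q-p\rangle|\le|y|\,|q-p|^2.\tag{8}$$
To see this, write $y=\sum\mu_ip_i$ in a frame with $p_1=p$. Then $\langle y,q-p\rangle=\sum_{i>1}(\mu_i-\mu_1)\langle p_i,q\rangle$, while $\sum_{i>1}\langle p_i,q\rangle=\frac12|q-p|^2$.

Next, for each $v\in T_p$ there are $q_t\in P$ with
$$q_t=p+tv+o(t)\qquad(t\downarrow0).\tag{9}$$
Take for $q_t$ a frame member belonging to the largest eigenvalue of $p+tv$. It is a nearest point of $P$ to $p+tv$. So $z_t=(p+tv-q_t)/t$ has norm at most $|v|$, and $q_t-p=O(t)$. Since $z_t\in N_{q_t}$, any limit point $z$ lies in $N_p$. By (8), $\langle z,z_t\rangle=-\langle z,q_t-p\rangle/t\to0$. Hence $z=0$, which proves (9).

### Step 4. Hessians of the eigenvalues

Call a regular point *good* if all the maps $p_i(\cdot)$ are differentiable there. By Rademacher's theorem, almost every point is good.

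Fix a good point $x=\sum\lambda_ip_i$, and let $E$ be the span of its frame. The operator $A_i=dp_i(x)$ is the Hessian of $\lambda_i$, so it is symmetric.

**The range of $A_i$ is $T_{p_i}$.** Write $p=p_i$. By (8), the range is contained in $T_p$. Conversely, suppose $A_ih=0$, so that $p'_t:=p_i(x+th)=p+o(t)$. Take $v\in T_p$ and $\varepsilon>0$, and put $q=q_{\varepsilon t}$ as in (9). Then
$$t\langle h,q-p'_t\rangle=\langle x+th,q-p'_t\rangle-\langle x,q-p\rangle+\langle x,p'_t-p\rangle.$$
Apply (8) to each term on the right, divide by $t^2$, and let $t\downarrow0$. This gives $\varepsilon|\langle h,v\rangle|\le2\varepsilon^2|x||v|^2$. Since $\varepsilon$ is arbitrary, $\ker A_i\perp T_p$. Symmetry of $A_i$ now gives the assertion.

**The $A_i$ commute.** Let $\mu\in\mathbb R^r$ have distinct entries, in any order, and put $x'=\sum\mu_ip_i$. Near $x'$, label the frame members continuously as $\tilde p_i(\cdot)$, with $\tilde p_i(x')=p_i$. Near $x$, define
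$$\Psi(y)=y+\sum_i(\mu_i-\lambda_i)p_i(y),$$
where the $\lambda_i$ are the fixed eigenvalues of $x$. Then $\Psi(x)=x'$ and $\tilde p_i(\Psi(y))=p_i(y)$. The map $\Psi$ has the Lipschitz local inverse $y\mapsto y-\sum(\mu_i-\lambda_i)\tilde p_i(y)$. Consequently
$$B_\mu=d\Psi(x)=I+\sum_i(\mu_i-\lambda_i)A_i$$
is invertible, $x'$ is good, and $d\tilde p_i(x')=A_iB_\mu^{-1}$. This operator is again a Hessian, so it is symmetric. Hence $A_i$ commutes with $B_\mu$. Varying $\mu$ proves the assertion.

**Their joint eigenvalues.** The $A_i$ vanish on $E$. Let $h\in E^\perp$ be a joint eigenvector, with $A_ih=\alpha_ih$. Then $\Pi_{p_i}h=h$ if $\alpha_i\ne0$, and $\Pi_{p_i}h=0$ otherwise. By Step 2, not all $\alpha_i$ vanish.

Invertibility of $B_\mu$ shows that the hyperplane $\{\mu:1+\sum_l\alpha_l(\mu_l-\lambda_l)=0\}$ is contained in the union of the hyperplanes $\{\mu_i=\mu_j\}$. It must equal one of them. So, for some $i\ne j$,
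$$\alpha_i=-\alpha_j=\frac1{\lambda_i-\lambda_j},\qquad\alpha_l=0\quad(l\ne i,j).$$
Thus equality holds in (7) for the frame of $x$. Moreover,
$$\sum_l\lambda_l^2A_lh=(\lambda_i+\lambda_j)h=\sum_l\lambda_l\Pi_{p_l}h.$$
Differentiating the squaring map $Q(y)=\sum\lambda_i(y)^2p_i(y)$ therefore gives
$$dQ(x)=\sum_i\lambda_i\,(2U_{p_i}+\Pi_{p_i})\tag{10}$$
at every good point. We have also shown that every regular point of $E$ is good.

### Step 5. The trace of $dQ$ is linear

Every frame belongs to a regular point, so the frames of good points are dense among all frames. Lower semicontinuity and (7) now give $\sum d(p_i)=2(n-r)$ for every frame.

Finitely many lower semicontinuous functions with constant sum are continuous. So $d(p_1)$ is continuous on the compact space of ordered frames, which maps onto $P$. Hence $d$ is continuous on $P$. The sets $P_j=\{p:d(p)=j\}$ are therefore compact and relatively open.

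These sets are mutually orthogonal. Suppose $P_j$ is nonempty and $q\in P\setminus P_j$. Let $p$ maximise $\langle q,\cdot\rangle$ on $P_j$. By (9), $q\perp T_p$. Thus $q$ lies in the span of a frame containing $p$, and so belongs to that frame. Since $q\ne p$, the maximum is $0$. All these inner products are nonnegative, so $q\perp P_j$.

Hence $V$ is the orthogonal sum of the spaces $\operatorname{span}P_j$. Define a linear functional $\ell$ to equal $(2+j)\langle u,\cdot\rangle$ on $\operatorname{span}P_j$. By (10),
$$\operatorname{tr}dQ(x)=\sum_i\lambda_i\,(2+d(p_i))=\ell(x)\quad\text{for almost every }x.$$

### Step 6. The Jordan product

Put $G(x)=\frac13\sum\lambda_i(x)^3$. Both $G$ and $Q$ are locally Lipschitz, and $\nabla G=Q$ almost everywhere. Thus $\Delta G=\ell$ in the sense of distributions, and
$$G(x)-\frac{|x|^2\ell(x)}{2n+4}$$
is weakly harmonic on $V$. By Weyl's lemma, $G$ is smooth. It is homogeneous of degree three, so it is a cubic polynomial. Hence $Q$ is a quadratic map.

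Define $x\circ y=\frac12dQ(x)y$. This product is bilinear and commutative, with $x\circ x=Q(x)$. The trilinear form $\langle x\circ y,z\rangle=\frac12d^3G(x,y,z)$ is symmetric. By polarisation, the product is coordinatewise on the span of every frame. In particular, $u$ is the unit.

Let $x$ be good, and let $E$ be the span of its frame. Formula (10) holds at the regular points of $E$, and hence on all of $E$ by linearity. The operators in (10) commute by (6). So multiplication by $x$ commutes with multiplication by $x\circ x$. By density this holds for every $x$, which is the Jordan identity.

Thus $V$ is a Euclidean Jordan algebra. Its idempotents are the projections, its primitive idempotents form $P$, its trace is $\langle u,\cdot\rangle$, and its cone of squares is $C$. ∎

## 4. Proof of Theorem A

Suppose $K$ carries an entropy, and use the notation of Section 2. If $r=2$, then $K$ is an ellipsoid, which is the state space of a spin factor. If $r>2$, then (4), Lemma 8 and Theorem B show that $K$ is a Jordan state space.

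In the second case, each frame member is antipodal to every mixture of the other members. Repeated use of Lemma 1(3) gives
$$F\Bigl(\sum_i\lambda_ip_i\Bigr)=A\sum_i\lambda_i\log\lambda_i.$$
This proves the uniqueness assertion.

Conversely, let $K$ be a Jordan state space and $S(x)=-\operatorname{tr}(x\log x)$. Only (E2) needs proof, and it follows from known results. For positive definite complex matrices, Frenkel [7] proved
$$\operatorname{tr}\bigl(x\circ(\log x-\log y)-x+y\bigr)=\int_{\mathbb R}\frac{\operatorname{tr}\bigl((1-t)x+ty\bigr)_-}{|t|(t-1)^2}\,dt,\tag{11}$$
where $z_-\ge0$ denotes the negative part of $z$.

Formula (11) holds in every Euclidean Jordan algebra. By the Shirshov–Cohn theorem [12], the unital subalgebra generated by $x$ and $y$ is special. Each of its simple summands therefore embeds unitally in a complex Hermitian matrix algebra. On such a summand, the ambient trace and the matrix trace are proportional [6, Chapter III]. Summing over the summands gives (11).

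Now $\operatorname{tr}z_-=\min\{\operatorname{tr}v:v\ge0,\ z+v\ge0\}$. This quantity cannot increase under a positive trace-preserving map. By (11), neither can $D_{-S}$. Hence $S\circ\Phi-S$ is convex for every affine $\Phi:K\to K$ that preserves the interior, and by continuity for every affine $\Phi:K\to K$. ∎

## 5. Proof of Proposition C

A body $K$ has constant width exactly when $K-K$ is a Euclidean ball centred at $0$. If $\Phi(x)=Mx+z$ maps $K$ into itself, then $M(K-K)\subset K-K$. So $\|M\|\le1$, and
$$|\Phi x-\Phi y|^2\le|x-y|^2.$$
The right side is the Bregman divergence of $|x|^2$.

The Reuleaux triangle has constant width. It is not a Jordan state space, since the two-dimensional ones are triangles and ellipses. ∎

The Reuleaux triangle is strictly convex, so by (2) it has rank two in the sense of [10]. The rank-two statement quoted in Section 1 therefore needs an additional hypothesis, and (E1) is sufficient.

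The proposition also shows that $1-|x|^2$ is an entropy on the unit ball. So ellipsoids must be excluded from the uniqueness assertion in Theorem A.

## 6. Consequences

**Corollary 1.** *Suppose the affine automorphisms of $K$ act transitively on its pure states. If a continuous, convex, non-affine function $F$ on $K$ generates a monotone Bregman divergence, then $K$ is a Jordan state space.*

*Proof.* Average $F$ over the compact automorphism group, obtaining $\bar F$. This function is continuous and constant on pure states. It is non-affine, because a strict Jensen inequality for $F$ persists for automorphisms near the identity. Conjugation by an automorphism preserves binary channels, so $-\bar F$ satisfies (E2). Adding a constant gives an entropy, and Theorem A applies. ∎

**Corollary 2.** *In the setting of [2], under capacity saturation, second-order regularity implies Jordan structure and hence third-order regularity.*

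*Proof.* By [2, Theorem 4], the cone is self-dual, and every vector is a combination of $N$ orthonormal pure states whose average is a fixed state $\omega$. Apply Theorem B with $u=N\omega$ and with $P$ the union of these frames. Jordan state spaces satisfy third-order regularity by [2, Theorem 5]. ∎

**Corollary 3.** *Every finite-dimensional order unit space that satisfies Axioms 1, 2 and property $(*)$ of [14], and has symmetric transition probabilities, is a Euclidean Jordan algebra.*

*Proof.* Every element is a combination of orthogonal atoms summing to the unit [14, Theorem 2 and Lemma 6]. The symmetric transition probability extends to an inner product [14, Section 6]. Apply Theorem B with $P$ the set of atoms. ∎

**Scope.** Corollary 1 is the conjecture of [9] with monotonicity in place of the weaker condition of locality. I do not prove the version with locality. Nor do I classify all bodies that carry a monotone Bregman divergence when (E1) is dropped. It remains open whether Jordan state spaces and affine images of bodies of constant width are the only ones.
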